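\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\Di}{\mathfrak{D}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lat}[1]{\langle#1\rangle}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title{Finite automorphism groups of generalised Kummer manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we determine all finite groups of automorphisms of $2n$-dimensional hyperk\"ahler manifolds of Kummer type, modulo the automorphisms acting trivially on the second cohomology. No assumption is made on the order or on the action on the symplectic form. They are the subgroups of $39$ explicit groups, each subject to an explicit arithmetic condition on $n$. We deduce the largest order of a finite automorphism group in every dimension. For fourfolds it is $93312$, and it is attained on a unique manifold.
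\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Finite groups of automorphisms of K3 surfaces are by now well understood. Mukai \cite{Muk88} found the symplectic ones, Kond\=o \cite{Kon99} showed that the largest group has order $3840$, and Brandhorst and Hofmann \cite{BH23} completed the classification. For fourfolds of $K3^{[2]}$ type the symplectic groups are determined in \cite{HM19} and the largest order in \cite{CDQ25}.

Less is known for manifolds of Kummer type. If $X$ is such a manifold, of dimension $2n\geq4$, and $N:=n+1$, then the kernel of $\nu\colon\aut(X)\to O(H^2(X,\Z))$ is always $(\Z/N\Z)^4\rtimes\{\pm1\}$ (\cite{BNS11}, \cite{HT13}), so one studies the image of $\nu$. Mongardi, Tari and Wandel \cite{MTW} classified the non-symplectic actions of prime order on fourfolds. They also found the symplectic groups which occur on fourfolds and those which occur in some dimension. Brandhorst and Cattaneo \cite{BC23} treated non-symplectic actions of odd prime order in all dimensions, and Muller \cite{Mul25} studied automorphisms acting trivially on the Picard group. Further results on the symplectic case are in \cite{KMO23} and \cite{DMMN26}. To our knowledge, general actions of composite order, and groups with both symplectic and non-symplectic elements, have not been classified in any dimension.

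The aim of this article is to classify all finite groups, in all dimensions. Let $G$ be the image under $\nu$ of a finite group of automorphisms. It comes with its symplectic subgroup $G_s$ and with the character $\chi\colon G\to\{\pm1\}$ by which it acts on the discriminant group of $H^2(X,\Z)$. The quotient $G/G_s$ is cyclic, and we denote its order by $m$. We say that a triple $(G,G_s,\chi)$ is \emph{contained} in $(G',G'_s,\chi')$ if there is an embedding $G\subset G'$ with $G_s=G\cap G'_s$ and $\chi=\chi'|_G$.

\begin{thm}\label{thm:main}
Let $n\geq2$. A triple $(G,G_s,\chi)$ occurs on a $2n$-dimensional manifold of Kummer type if and only if it is contained in an entry of Table \ref{tab:four} or Table \ref{tab:small} whose condition is satisfied by $N=n+1$.
\end{thm}

Throughout, $[a,b,c]$ is the set of integers $ax^2+bxy+cy^2$ with $x,y$ coprime.

\begin{cor}\label{cor:index}
The possible values of $m$ in dimension $2n$ are $1,2,3,4,5,6,12$, together with
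\[
7\ \text{ if } N\in[1,1,2],\qquad 8\ \text{ if } N\in[1,0,1]\text{ is odd},\qquad 9\ \text{ if } N\in[1,1,1],\qquad 10\ \text{ if } N=4,5.
\]
For $n\geq5$, an automorphism of finite order which is non-trivial on the discriminant group is anti-symplectic.
\end{cor}

\begin{cor}\label{cor:max}
The largest order of a finite group of automorphisms of a $2n$-dimensional manifold of Kummer type is $2N^4c(N)$, where $c(N)$ is given by the first line that applies:
\[
c(N)=\begin{cases}
576 & N=3,\\
384 & N\in[1,0,1]\text{ is odd},\\
288 & N\in[1,1,1],\\
192 & N\text{ is odd},\\
180 & N\in[1,1,4]\text{ and }5\nmid N,\\
120 & 5\nmid N\text{ or }N\in[1,0,1],\\
60 & \text{otherwise.}
\end{cases}
\]
For fourfolds the largest order is $93312$, and exactly one fourfold has a group of this order.
\end{cor}

As in \cite{MTW}, we work in the lattice $\Lambda=U^{\oplus4}$, and we take from there the description of symplectic groups by root sublattices of $E_8$. We write a general group as the determinant one part of $W\rtimes\lat{g}$, where $W$ is a Weyl group and $g$ preserves a chamber, and we decompose $\Lambda$ into eigenlattices of $g$ as in \cite{BH23}. Gluing bounds their determinants from above. The absence of roots and of wall divisors bounds them from below, and few cases survive. Packing bounds have been used in a similar spirit for other deformation types (\cite{GGOV24}, \cite{FWZ26}). No computer calculation is needed. We do not count the deformation families carrying a given group, and we do not describe the extension of $G$ by $\ker\nu$.

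\section{Preliminaries}

\subsection{Lattices}
For a lattice $P$ we write $A_P=P^*/P$ and $\det P=|A_P|$. The lattices $A_k$, $D_4$, $E_8$ are positive definite, and
\[
H_5=\begin{pmatrix}2&1\\1&-2\end{pmatrix},\qquad K_7=\begin{pmatrix}2&1\\1&4\end{pmatrix}.
\]
A \emph{root} of $\Lambda=U^{\oplus4}$ is a vector $\alpha$ of square $-2$, and $s_\alpha$ is its reflection. We use Nikulin's gluing theory \cite{Nik79} freely. In particular, orthogonal complements in $\Lambda$ have opposite discriminant forms, and a pair of isometries extends to $\Lambda$ exactly when the two actions on the discriminant groups agree. An even indefinite lattice whose rank is at least $3$ and exceeds the length of $A_P$ by at least $2$ is unique in its genus. Even indefinite $2$-elementary lattices are determined by signature, length and the invariant $\delta$, and $\delta=0$ forces the signature to be divisible by $4$. The $2$-length of $A_P$ has the parity of the rank if $P$ is even.

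We need two facts on a definite lattice $P$ of rank $k\leq4$. First, if $P$ has minimum $\mu$, the known values of the Hermite constants \cite{CS99} give
\begin{equation}\label{eq:hermite}
\det P\geq c_k(\mu/2)^k,\qquad (c_0,\dots,c_4)=(1,2,3,4,4).
\end{equation}
So an even negative definite lattice without roots satisfies
\begin{equation}\label{eq:noroots}
\det P\geq 4,\ 12,\ 32,\ 64\qquad\text{for } k=1,2,3,4.
\end{equation}
Secondly, the squared covering radius is at most $\frac14\sum|b_i^2|$, where the $b_i$ are the Gram--Schmidt vectors of a basis. For a root lattice this is at most $k/2$.

The next lemma is classical.

\begin{lem}\label{lem:genus}
Let $F$ be even and positive definite, with squared covering radius less than $2$. Then $F$ is unique in its genus. If every $F\otimes\Z_p$ has a vector of square $2N>0$ and divisibility one, so does $F$.
\end{lem}
\begin{proof}
If $F'$ is in the genus of $F$, then $U\oplus F'(-1)\cong U\oplus F(-1)$. So it suffices to show that the latter has one orbit of primitive isotropic vectors $xe_1+ye_2+z$, where $e_1,e_2$ is the standard basis of $U$. Choose a representative with $|x|$ minimal. If $x\neq0$, an Eichler transvection, which keeps $x$ and changes $z$ by any element of $xF$, achieves $2|xy|=|z^2|<2x^2$. Exchanging $e_1$ and $e_2$ contradicts minimality. Hence $x=0$ and the vector is $\pm e_2$. By the theorems of Hasse--Minkowski and Witt, the local vectors yield a vector of the same kind in some lattice of the genus.
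\end{proof}

Let $H$ be an even lattice of signature $(1,k)$ and $v\in H$ a primitive vector with $v^2>0$. We call $v$ \emph{decomposable} in $H$ if there are $a,b\in H$ with
\begin{equation}\label{eq:dec}
v=a+b,\qquad a^2\geq0,\qquad b^2\geq0,\qquad (a,b)>0.
\end{equation}
Then $(a,v)$ and $(b,v)$ are positive. In particular $v$ is indecomposable if $H=\Z v\oplus v^\perp$.

\begin{lem}\label{lem:indec}
Let $v$ be indecomposable in $H$, and $k\leq4$.
\begin{enumerate}
\item If $tv+x\in H$ with $x\in H\otimes\Q$ orthogonal to $v$ and $0<t\leq\frac12$, then $|x^2|\geq2+t^2v^2$.
\item We have $\det H\geq c_kv^2$. The inequality is strict if $k\geq1$ and no root of $H$ is orthogonal to $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $a=tv+x$ and $b=v-a$. Then $b^2\geq a^2$ and $(a,b)=t(1-t)v^2-x^2>0$. Hence $a^2\leq-2$, which is (1). The orthogonal projection of $H$ to $v^\perp\otimes\Q$ has determinant $\det H/v^2$. Up to sign, each of its non-zero vectors $x$ lifts to some $tv+x\in H$ with $0\leq t\leq\frac12$. By (1) we get $|x^2|\geq2$, with equality only if $x$ is a root of $H$. Now apply \eqref{eq:hermite}.
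\end{proof}

\subsection{Monodromy and K\"ahler cone}
Fix a connected component of the moduli space of marked manifolds of Kummer type of dimension $2n$. The canonical embedding into the Mukai lattice \cite{Wie18} identifies their second cohomology with $L=v^\perp\subset\Lambda$, where $v$ is primitive and $v^2=2N\geq6$. We use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item {\rm(\cite{Mar23}, \cite{Mon16})} The monodromy group consists of the restrictions to $L$ of those $g\in SO(\Lambda)$ with $gv=\pm v$ which preserve the orientation of the positive three-spaces of $L\otimes\R$. The sign is the action on $A_L$.
\item {\rm(\cite{Yos16}, \cite{Mon15}; see \cite{KLM19} for this formulation)} A primitive negative class of type $(1,1)$ is a wall divisor if and only if it lies in $\Q a+\Q b$ for some $a,b\in\Lambda$ satisfying \eqref{eq:dec}.
\item {\rm(\cite{Mar11}, \cite{Mon15}, \cite{AV15})} Let $\omega\in L\otimes\C$ be a period and $\kappa\in L\otimes\R$ a positive class orthogonal to it. There is a marked manifold in the component with period $\omega$ on which $\kappa$ or $-\kappa$ is K\"ahler if and only if no wall divisor is orthogonal to $\kappa$.
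\item {\rm(\cite[Thm.\ 1.3]{Mar11})} A parallel transport operator which is a Hodge isometry and maps a K\"ahler class to a K\"ahler class is induced by an isomorphism.
\end{enumerate}
\end{thm}

\subsection{Automorphisms from lattice isometries}
Let $v$ be as above, $\kappa\in\Lambda\otimes\R$ and $\omega\in\Lambda\otimes\C$ with $\omega^2=0$. Assume that $v,\kappa,\mathrm{Re}\,\omega,\mathrm{Im}\,\omega$ are positive and pairwise orthogonal, and put
\[
M=\Lambda\cap\{\kappa,\omega\}^\perp,\qquad K=M\cap v^\perp.
\]
The lattice $K$ is negative definite. We call $(v,\kappa,\omega)$ \emph{admissible} if $v$ is indecomposable in $M$. Let $\widehat G$ be the group of all $g\in O(\Lambda)$ with
\[
gv=\chi(g)v,\qquad g\kappa=\kappa,\qquad g\omega=\psi(g)\omega
\]
for some scalars $\chi(g),\psi(g)$. It is discrete and compact, hence finite. Put $G(v,\kappa,\omega)=\widehat G\cap SO(\Lambda)$.

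\begin{prop}\label{prop:crit}
The images under $\nu$ of the finite groups of automorphisms in dimension $2n$ are exactly the subgroups of the groups $G(v,\kappa,\omega)$, for admissible triples with $v^2=2N$. The symplectic subgroup is the kernel of $\psi$.
\end{prop}
\begin{proof}
All primitive vectors of square $2N$ are conjugate under $O(\Lambda)$. By Theorem \ref{thm:known}(2), a triple is admissible exactly when no wall divisor is orthogonal to $\kappa$. A finite group of automorphisms fixes a K\"ahler class, so one direction follows from (1) and (3). Conversely, an element of $G(v,\kappa,\omega)$ fixes $\kappa$ and rotates the plane of $\omega$, so it preserves the orientation. Now apply (1), (3) and (4).
\end{proof}

In Sections \ref{sec:sympl}--\ref{sec:class} we fix an admissible triple and put $G=G(v,\kappa,\omega)$. Since $v^2\geq6$, Lemma \ref{lem:indec} has two consequences. A sublattice $H\subset M$ containing $v$ satisfies
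\begin{equation}\label{eq:hyp}
\det H\geq 6,\ 12,\ 18,\ 24,\ 24\qquad\text{in rank } 1,2,3,4,5,
\end{equation}
and
\begin{equation}\label{eq:two}
v\not\equiv x \pmod{2\Lambda}\qquad\text{for all } x\in K \text{ with } |x^2|\leq12.
\end{equation}

\section{Symplectic automorphisms}\label{sec:sympl}

Let $W\subset O(\Lambda)$ be the subgroup fixing $v$, $\kappa$ and $\omega$. Let $T$ be its invariant lattice and $S=T^\perp\subset K$. The first assertion below, with its proof, is taken from \cite[Section 5]{MTW}.

\begin{lem}\label{lem:weyl}
We have $S\cong R(-1)$ for a root lattice $R$ of rank $r\leq4$, the group $W$ is its Weyl group, and $S$ contains all roots of $K$. Moreover $\Z v\oplus S$ is primitive in $\Lambda$; equivalently, $v$ has divisibility one in $T$. In particular $R\not\cong A_1^4$.
\end{lem}
\begin{proof}
The lattice $T$ has signature $(4,4-r)$. By \cite[Thm.\ 1.10.1]{Nik79} there is an even negative definite lattice with the same rank and discriminant form, so $S$ embeds primitively in $E_8(-1)$. As $W$ is trivial on $A_S$, it extends to $E_8(-1)$, fixing the complement of $S$. By Steinberg's theorem the pointwise stabiliser of this complement is a parabolic subgroup, generated by reflections in roots of $S$. Conversely the reflection in any root of $K$ lies in $W$. Hence $W$ is this parabolic subgroup, and its coinvariant lattice $S$ is its root lattice.

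If $\Z v\oplus S$ were not primitive, there would be a vector $tv+x\in M$ with $x\in S\otimes\Q$ and $0<t\leq\frac12$. Reducing $x$ modulo $S$ we get $|x^2|\leq2$, against Lemma \ref{lem:indec}(1). The equivalence follows from $\Lambda/S\cong T^*$. If $R=A_1^4$ then $T=2T^*$, and all vectors of $T$ have even divisibility.
\end{proof}

\begin{lem}\label{lem:ker}
The kernel of $\psi$ on $\widehat G$ is $W$.
\end{lem}
\begin{proof}
Suppose that $\psi(g)=1$ and $\chi(g)=-1$. Multiplying by an element of $W$, we may assume that $g$ preserves a Weyl chamber. Then $g^2\in W$ preserves it too, so $g^2=1$. The lattice $\ker(g+1)\subset M$ contains $v$. If its rank is $k$, its determinant is at most $2^{\min(k,8-k)}$. This contradicts \eqref{eq:hyp}.
\end{proof}

Thus $G_s=W^+:=W\cap SO(\Lambda)$. Fix a set $\Delta$ of simple roots of $S$. The stabiliser of $\Delta$ is a complement of $W$ in $\widehat G$, and it is cyclic by Lemma \ref{lem:ker}. If $r>0$, let $g$ generate it. If $r=0$, let $g$ generate the cyclic group $G$. In both cases $g$ and $\psi(g)$ have order $m=[G:G_s]$, and
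\[
G=\lat{W^+,f},\qquad\text{where } f=g \text{ if } \det g=1,\quad f=gs_\alpha\ (\alpha\in\Delta) \text{ if } \det g=-1.
\]
Note that $\det g=-1$ forces $r>0$. Let $\Lambda_d\subset\Lambda$ be the kernel of the cyclotomic polynomial $\Phi_d(g)$, let $r_d$ be its rank, and put $I=\Lambda_m^\perp$.

\begin{lem}\label{lem:g}
Let $m\geq3$.
\begin{enumerate}
\item Both $\Lambda_m$ and $I$ have positive index two, and $v,\kappa\in I\otimes\R$. For $d\neq1,m$ we have $\Lambda_d\subset K$, except that $v\in\Lambda_2\subset M$ if $\chi\neq1$. For $d\neq1$ there is no root in $\Lambda_d\cap K$.
\item The number of $g$-orbits on $\Delta$ is at most the negative index of $\Lambda_1$. An orbit of length $\ell$ forces $\Lambda_\ell\cap K\neq0$. For an orbit $\{\alpha,\alpha'\}$ of length two, the vector $\alpha-\alpha'\in\Lambda_2\cap K$ has square $-4$ if $\alpha\perp\alpha'$, and $-6$ otherwise.
\item A power of $g$ which is trivial on $A_I$ is trivial on $I$.
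\end{enumerate}
\end{lem}
\begin{proof}
The sum $\rho$ of the positive roots lies in $\Lambda_1$ and is orthogonal to no root of $K$. This gives the last claim of (1), and the others follow from the eigenvalues of $g$ on $v,\kappa,\omega$. Part (2) holds because $g$ permutes the basis $\Delta$ of $S$. In (3), the restriction to $I$ extends by the identity on $\Lambda_m$ to an element of $\widehat G$. It lies in $W$ by Lemma \ref{lem:ker} and fixes $\rho$, so it is trivial.
\end{proof}

\section{Non-symplectic automorphisms I: Classification for $\Lambda$}\label{sec:lambda}

In all tables, $+$ means that $\chi$ is trivial and $-$ that it is not.

\begin{prop}\label{prop:g}
If $m\geq4$, then $g$ is of one of the types in Table \ref{tab:g}. The lattices $\Lambda_d$ with $d>1$ which are not listed vanish.
\end{prop}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
Type & $m$ & $\Lambda_m$ & $\Lambda_2$ & $\mathrm{sign}\,\Lambda_1$ & $\det g$ & $\chi$ & \\\hline\hline
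4a & 4 & $U^{\oplus2}$ or $U\oplus U(2)$ & $0$ & $(2,2)$ & $1$ & $+$ & \\
4b & 4 & $A_1^2$ & $\lat{-4}$ & $(2,3)$ & $-1$ & $+$ & \\\hline
5 & 5 & $U\oplus H_5$ & $0$ & $(2,2)$ & $1$ & $+$ & \\\hline
6a & 6 & $U^{\oplus2}$ & $0$ & $(2,2)$ & $1$ & $+$ & \\
6b & 6 & $A_2$ & $\lat{-6}$ & $(2,3)$ & $-1$ & $+$ & \\
6c & 6 & $U\oplus U(3)$ & $\lat{6}\oplus\lat{-6}$ & $(1,1)$ & $1$ & $-$ & $N=3$\\
6d & 6 & $A_2(2)$ & $\lat{6}$ & $(1,2)$ & $-1$ & $-$ & $N=3$, $\Lambda_3=A_2(-2)$\\\hline
7 & 7 & $U^{\oplus2}\oplus K_7(-1)$ & $0$ & $(2,0)$ & $1$ & $+$ & $\Lambda_1=K_7$\\\hline
8 & 8 & $U\oplus U(2)$ & $\lat{-4}$ & $(2,1)$ & $-1$ & $+$ & \\\hline
9 & 9 & $U^{\oplus2}\oplus A_2(-1)$ & $0$ & $(2,0)$ & $1$ & $+$ & $\Lambda_1=A_2$\\\hline
10a & 10 & $U\oplus H_5$ & $\lat{10}\oplus\lat{-2}$ & $(1,1)$ & $1$ & $-$ & $N=4$, $\Lambda_2\cap K=\lat{-40}$\\
10b & 10 & $U\oplus H_5$ & $\lat{10}$ & $(1,2)$ & $-1$ & $-$ & $N=5$\\\hline
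12 & 12 & $U^{\oplus2}$ & $0$ & $(2,2)$ & $1$ & $+$ & \\\hline
\end{tabular}
\medskip
\caption{The isometry $g$.}\label{tab:g}
\end{table}

Since $r_m\leq6$, we have $m\leq10$ or $m\in\{12,14,18\}$. In all these cases $\Lambda_m$ is a free $\Z[\zeta_m]$-module. We write $A$ for the $g$-module $A_I\cong A_{\Lambda_m}$. The form $(x,gy-g^{-1}y)$ on $\Lambda_m$ is alternating, so
\begin{equation}\label{eq:square}
\det\Lambda_m\cdot\det\bigl((g-g^{-1})|_{\Lambda_m}\bigr)\ \text{ is a square.}
\end{equation}

\subsection{$m=7,9,14,18$}
Here $I$ is positive definite of rank two. So $r=0$ and $\det g=1$, whence $\chi=1$ and $I=\Lambda_1$. Then $\det I$ divides $\Phi_m(1)$, which equals $7,3,1,1$ respectively. Thus $m=7$ and $I=K_7$, or $m=9$ and $I=A_2$.

\subsection{$m=12$}
Let $x$ generate $\Lambda_{12}$. The products $(x,g^jx)$ for $j=0,\dots,3$ have the form $2a,b,a,0$. The Gram determinant is $(b^2-3a^2)^2$, and the lattice is indefinite only if $b^2>3a^2$. At $2$ the lattice $\Lambda_{12}$ is glued only to $\Lambda_3$ and $\Lambda_6$, and at $3$ only to $\Lambda_4$, along elementary abelian groups. So $|A|$ divides $2^{r_3+r_6}3^{r_4}$. As $r_3+r_4+r_6\leq2$, we get $b^2-3a^2\in\{1,2,3\}$. The values $2$ and $3$ are impossible modulo $9$. So $A=0$, and $I=\Lambda_1$ by Lemma \ref{lem:g}(3).

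\subsection{$m=5,10$}
The lattice $I$ has rank four and two eigenvalues of $g$ on it are $\pm1$, so $g^2=1$ on $I$. Hence $A$ is a quotient of $\Z[\zeta_5]/(1-\zeta_5)$, and $|A|=5$ by \eqref{eq:square}. The signature determines the discriminant form, so $\Lambda_m\cong I\cong U\oplus H_5$. This settles $m=5$.

Let $m=10$. Then $g=-1$ on $A$. Therefore $\det\Lambda_1=2^a$ and $\det\Lambda_2=5\cdot2^a$, with $a\leq\min(r_1,r_2)$ and $a\equiv r_2\pmod 2$.

Suppose that $\chi=1$. If $r_2=2$, then $f=g$. If $r_2=1$, then $\Lambda_2=\lat{-10}$, so $g$ fixes $\Delta$ pointwise by Lemma \ref{lem:g}(2), and $f=gs_\alpha$. In both cases $f$ is an involution of $I$, equal to $-1$ on $A$, with two definite eigenlattices of rank two. The invariant one is $2$-elementary, hence $A_1^2$. The other lies in $K$ and is $E(-2)$ with $E$ integral of determinant $5$. They have the same image in $I/2I$. The form $E$ is $x^2+5y^2$ or $2x^2+2xy+3y^2$, so every class of $E/2E$ has a vector of square at most $6$. This contradicts \eqref{eq:two}.

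So $\chi\neq1$. The case $r_2=3$ violates \eqref{eq:hyp}, and $r_2=1$ gives type 10b. If $r_2=2$, Lemma \ref{lem:indec}(2) gives $\det\Lambda_2=20>4N$. Take a basis $v,w$ with $0\leq(v,w)\leq N$. The equation $(v,w)^2-2Nw^2=20$ has no solution with $w^2$ even for $N=3$. For $N=4$ it gives $(v,w)=2$ and $w^2=-2$. This is type 10a.

\subsection{$m=4,8$}
The group $A$ is $2$-elementary, as $I$ and $\Lambda_m$ are the eigenlattices of $g^{m/2}$.

We first exclude the case $r_m=4$, $|A|=16$. Here $I=E(2)$ with $E$ unimodular, and $I/2I\cong\Lambda_m/2\Lambda_m$ is free over the group algebra of the involution $\iota=g^{m/4}|_I$. So $I$ is a sum of two regular representations of $\lat{\iota}$. The eigenlattices $I_\pm$ of $\iota$ therefore have the same image in $I/2I$, and they have the form $E_\pm(4)$ with $E_\pm$ unimodular of rank two. If $\iota v=v$, then $I_-=\lat{-4}^{\oplus2}\subset K$, against \eqref{eq:two}. Otherwise $m=4$ and $v\in I_-=\Lambda_2$. Then $v^2\geq8$, whereas Lemma \ref{lem:indec}(2) gives $16>2v^2$.

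Let $m=8$ and let $x$ generate $\Lambda_8$. The products $(x,g^jx)$ have the form $2a,b,0,-b$, so $|A|=4(2a^2-b^2)^2$. Thus $A\cong\Z[\zeta_8]/(1-\zeta_8)^2$. On this group $g$ is non-trivial and $g^2$ is trivial, so $g^2=1$ on $I$. Of the two $2$-elementary lattices of signature $(2,2)$ and length two, only $U\oplus U(2)$ has a discriminant form with a non-trivial isometry. So $\Lambda_8\cong U\oplus U(2)$.

Let $m=4$. If $g$ is trivial on $A$, then $I=\Lambda_1$. Moreover $2x^2=(x-gx)^2\in2\Z$ for $x\in\Lambda_4^*$, so $\delta=0$ and $r_4=4$. This is type 4a. Conversely, let $r_4=4$. Then $A$ is the cokernel of a hermitian matrix over $\Z[i]$ with diagonal entries $2a,2c$ and off-diagonal entries $b,\bar b$, and $|A|=(4ac-|b|^2)^2\in\{1,4\}$. If $|A|=4$, all entries are divisible by $1+i$, so $A\cong(\Z[i]/(1+i))^2$. Hence $g$ is trivial on $A$.

In the remaining cases, $g$ is a non-trivial involution of $I$, and either $m=8$, or $m=4$ and $r_4\in\{2,6\}$. Projecting $\Lambda$ to $\Lambda_2\otimes\Q$ gives $2\Lambda_2^*=(1-g)I^*$, hence $2A_{\Lambda_2}\cong(1-g)A$. In particular $A_{\Lambda_2}$ is killed by $4$. This excludes $r_4=6$, where we would have $\Lambda_2=\Z v$. So $\Lambda_m$ has rank one over $\Z[\zeta_m]$ and $|(1-g)A|=2$, whence $\det\Lambda_2\leq2^{r_2+1}$. Also $1+g$ kills the discriminant group of $\Lambda_2^\perp$, so $\det\Lambda_2\leq2^{r_1}\Phi_m(-1)=2^{r_1+1}$. Altogether
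\[
\det\Lambda_2\leq4,\ 8,\ 16,\ 8,\ 4\qquad\text{for } r_2=1,\dots,5.
\]
By \eqref{eq:hyp} we have $\chi=1$, and by \eqref{eq:noroots} we have $\Lambda_2=\lat{-4}$. These are the types 4b and 8.

\subsection{$m=6$}
At $2$, the lattice $\Lambda_1$ is glued to $\Lambda_2$, and $\Lambda_3$ to $\Lambda_6$. At $3$, the lattice $\Lambda_1$ is glued to $\Lambda_3$, and $\Lambda_2$ to $\Lambda_6$. The glue groups are elementary abelian, and those at $3$ are killed by $1-g^2$. Together with \eqref{eq:square}, this gives
\[
\det\Lambda_2=2^a3^b,\qquad a\leq\min(r_1,r_2),\quad b\leq\min(r_2,r_6/2),\quad a\equiv r_2,\ \ b\equiv r_6/2\pmod2.
\]
If $r_3=4$, then $r_6=2$ and $\det\Lambda_3\leq36$, against \eqref{eq:noroots}. So $\Lambda_3$ is $0$ or $A_2(-2)$. If $r_6=2$, then $\Lambda_6$ is accordingly $A_2$ or $A_2(2)$. There are two discriminant forms on $\Z/3\Z$. The $3$-parts of $A_2$, $\lat6$, $A_2(-2)$ are of one kind, and those of $A_2(-1)$, $\lat{-6}$, $A_2(2)$ are of the other. Only forms of different kinds can be glued.

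\emph{Case $r_2=0$.} Then $r_6=4$. If $\Lambda_3\neq0$, then $\Lambda_1=A_2$, which cannot be glued to $A_2(-2)$. So $\Lambda_6$ is unimodular, and we get type 6a.

\emph{Case $r_2=1$.} Then $\Lambda_2=\lat{\pm6}$ and $\det g=-1$. So $r>0$ and $\Lambda_1$ is indefinite, which rules out $r_6=6$. Hence $r_6=2$, and gluing at $3$ gives the types 6b and 6d.

\emph{Case $r_2=2$.} As $\det\Lambda_2\geq12$, we have $a=2$ and $b\geq1$. If $\chi=1$, then $\Lambda_2$ has no roots, so it is $A_2(-2)$ or $\lat{-6}^{\oplus2}$. For $r_1=2$, the lattices $\Lambda_1$ and $\Lambda_2$ have the same image in $\Lambda/2\Lambda$, against \eqref{eq:two}. For $r_1=4$ we would have to glue $\Lambda_6=A_2$ to $\Lambda_2=A_2(-2)$. So $\chi\neq1$. Then $\det\Lambda_2>12$, so $b=2$ and $\Lambda_2=E(6)$ with $E$ unimodular. Lemma \ref{lem:indec}(2), applied to $E(2)$, shows that $v$ has square $1$ in $E$. The lattice $\Lambda_6$ is $3$-elementary of signature $(2,2)$ and length two. This is type 6c.

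\emph{Case $r_2\geq3$.} If $r_1+r_2=4$, then $r_1=1$, so $\chi\neq1$ and $\det\Lambda_2\leq18$, against the strict form of \eqref{eq:hyp}. Otherwise $r_1+r_2=6$ and $b=1$. Then \eqref{eq:noroots} and Lemma \ref{lem:indec}(2) leave only $\chi\neq1$, $r_2=a=3$ and $N=3$. The projection of $\Lambda_2$ to $v^\perp\otimes\Q$ is then binary of determinant $4$, and its minimum satisfies $2<\mu\leq4/\sqrt3<8/3$. All products in $\Lambda_2$ are even, so $tv+x\in\Lambda_2$ with $x\perp v$ implies $t\in\frac13\Z$. Hence $\mu\equiv0$ or $\frac23\pmod2$, a contradiction.

This completes the proof of Proposition \ref{prop:g}.\qed

\section{Non-symplectic automorphisms II: Classification in every dimension}\label{sec:class}

We write $k$ for the cyclic group of order $k$, $\Di_k$ for the dihedral group of order $k$, and $\Sy_k$, $\Al_k$ for the symmetric and alternating groups. Put $\mathcal E=\Z[\zeta_3]$ and $\theta=\sqrt{-3}$. We use the following models of the root lattices of rank four. The last column says when a primitive vector has divisibility one.
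\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
$R$ & vectors $v$ & $N=v^2/2$ & divisibility one\\\hline\hline
$D_4$ & $x\in\Z^4$, $\sum x_j$ even & $\frac12\sum x_j^2$ & $N$ odd\\
$A_4$ & $x\in\Z^5$, $\sum x_j=0$ & $\frac12\sum x_j^2$ & $x_j$ not all congruent mod $5$\\
$A_1\oplus A_3$ & $(t;a,b,c)$, $a+b+c$ even & $t^2+\frac12(a^2+b^2+c^2)$ & $a,b,c$ not all even\\
$A_2^2$ & $(z,w)\in\mathcal E^2$ & $|z|^2+|w|^2$ & $3\nmid N$\\
$A_1^2\oplus A_2$ & $(u,z)\in\Z[i]\oplus\mathcal E$ & $|u|^2+|z|^2$ & $z\notin2\mathcal E$, $v\notin3\Z[i]\oplus\theta\mathcal E$\\\hline
\end{tabular}
\end{center}

Each entry of Table \ref{tab:four} is a group $W^+\rtimes\lat{h}$, where $h\in O(R)$ has order $m$ and the given fixed vectors. When several $h$ are listed, they give isomorphic triples. In both Tables \ref{tab:four} and \ref{tab:small} the symplectic subgroup is $W^+=W(R)^+$. We put $\Al_4\rtimes4=\{(x,\zeta)\in\Sy_4\times\lat{i}:\mathrm{sgn}\,x=\zeta^2\}$, and $3\rtimes10=\Sy_3\times5$.

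\begin{table}[ht]\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
No. & $R$ & fixed vectors of $h$ & group & $m$ & $\chi$ & condition on $N$\\\hline\hline
1 & $D_4$ & $(a,a,b,c)$ & $W(D_4)$ & 2 & $-$ & $N\equiv1,3,5\pmod 8$\\
2 & & $(a,b,c,0)$ & $2^4\rtimes\Al_4$ & 2 & $-$ & odd\\
3 & & $(a,a,2b,0)$ & $W(B_4)^+$ & 2 & $+$ & odd, in $[1,0,2]$\\
4 & & $(a,b,-a-b,0)$ & $W(D_4)^+\rtimes3$ & 3 & $+$ & in $[1,1,1]$\\
5 & & $(a,b,0,0)$ & $W(D_4)^+\rtimes4$ & 4 & $+$ & odd, in $[1,0,1]$\\
6 & & $(2a,-a,-a,0)$ & $W(D_4)\rtimes3$ & 6 & $-$ & $N=3$\\\hline
7 & $A_4$ & all & $\Al_5$ & 1 & $+$ & none\\
8 & & $(a,a,b,c,d)$ & $\Sy_5$ & 2 & $-$ & $5\nmid N$\\
9 & & $(a,-a,b,-b,0)$, $(a,a,b,b,c)$ & $\Al_5\times2$ & 2 & $+$ & in $[1,0,1]\cup([2,2,3]\setminus5\Z)$\\
10 & & $(a,a,a,b,c)$ & $\Al_5\times3$ & 3 & $+$ & $5\nmid N$, in $[1,1,4]$\\\hline
11 & $A_1\oplus A_3$ & all & $\Sy_4$ & 1 & $+$ & none\\
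12 & & $(0;a,b,c)$, $(t;a,b,0)$, $(t;a,a,2c)$ & $\Sy_4\times2$ & 2 & $-$ & $8\nmid N$\\
13 & & $(t;a,a,0)$, $(0;a,b,0)$, $(0;a,a,2c)$ & $\Sy_4\times2$ & 2 & $+$ & in $[1,0,1]\cup([1,0,2]\setminus2\Z)$\\\hline
14 & $A_2^2$ & $(a,w)$, $(a\theta,w)$ & $\Sy_3\times\Sy_3$ & 2 & $-$ & $3\nmid N$\\
15 & & $(z,z)$ & $\Sy_3\times\Sy_3$ & 2 & $+$ & $3\nmid N$, in $[2,2,2]$\\
16 & & $(a,b)$, $(a,b\theta)$ & $(3^2\rtimes2)\times2$ & 2 & $+$ & $3\nmid N$, in $[1,0,1]\cup[1,0,3]$\\
17 & & $(0,w)$ & $(3^2\rtimes2)\times6$ & 6 & $+$ & $3\nmid N$, in $[1,1,1]$\\\hline
18 & $A_1^2\oplus A_2$ & all & $\Di_{12}$ & 1 & $+$ & none\\
19 & & $(a,z)$, $(u,c)$, $(u,c\theta)$ & $\Di_{12}\times2$ & 2 & $-$ & $3\nmid N$ or $N\not\equiv0,4,7\pmod8$\\
20 & & $(a+ai,z)$ & $3\rtimes\Di_8$ & 2 & $-$ & odd\\
21 & & $(a,c)$, $(a,c\theta)$, $(0,z)$ & $\Di_{12}\times2$ & 2 & $+$ & $3\nmid N$, in $[1,0,1]\cup[1,0,3]$\\
22 & & $(a+ai,c)$, $(a+ai,c\theta)$ & $\Di_{24}$ & 2 & $+$ & odd, in $[1,0,2]\cup([2,0,3]\setminus3\Z)$\\
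23 & & $(0,z)$ & $\Di_{12}\rtimes4$ & 4 & $+$ & $3\nmid N$, in $[1,1,1]$\\\hline
\end{tabular}
\medskip
\caption{Groups with $r=4$. Here $a,b,c,d,t\in\Z$, and $|W(D_4)^+|=96$.}\label{tab:four}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{|c|c|c|c|c|c||c|c|c|c|c|c|}\hline
No. & $R$ & group & $m$ & $\chi$ & condition & No. & $R$ & group & $m$ & $\chi$ & condition\\\hline\hline
24 & $A_3$ & $\Sy_4$ & 2 & $+$ & none & 32 & $0$ & $12$ & 12 & $+$ & none\\
25 & $A_3$ & $\Al_4\times3$ & 3 & $+$ & none & 33 & $0$ & $7$ & 7 & $+$ & $N\in[1,1,2]$\\
26 & $A_3$ & $\Al_4\rtimes4$ & 4 & $+$ & none & 34 & $0$ & $9$ & 9 & $+$ & $N\in[1,1,1]$\\
27 & $A_3$ & $\Sy_4$ & 2 & $-$ & none & 35 & $A_2$ & $3\times5$ & 5 & $+$ & $N\in[2,1,2]$, $3\nmid N$\\
28 & $A_3$ & $\Al_4\times2$ & 2 & $-$ & none & 36 & $A_2$ & $3\times12$ & 12 & $+$ & $N\in[1,1,1]$, $3\nmid N$\\
29 & $A_1\oplus A_2$ & $\Sy_3\times6$ & 6 & $+$ & none & 37 & $A_1^2$ & $2\times8$ & 8 & $+$ & $N\in[1,0,1]$ odd\\
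30 & $A_1\oplus A_2$ & $\Sy_3\times2$ & 2 & $-$ & none & 38 & $0$ & $10$ & 10 & $-$ & $N=4$\\
31 & $0$ & $5$ & 5 & $+$ & none & 39 & $A_2$ & $3\rtimes10$ & 10 & $-$ & $N=5$\\\hline
\end{tabular}
\medskip
\caption{Groups with $r\leq3$.}\label{tab:small}
\end{table}

\begin{prop}\label{prop:nec}
The group $G=G(v,\kappa,\omega)$ is contained in an entry whose condition is satisfied by $N$.
\end{prop}

The proof occupies the rest of this section. We use Lemma \ref{lem:g}(2) and Table \ref{tab:g} without further mention to find the orbits of $g$ on $\Delta$.

\subsection{$m\geq3$, non-trivial action on the discriminant}
In type 10a, $g$ fixes $\Delta$ pointwise and $r\leq1$. This is No.\ 38.

In type 10b, $S\subset\Lambda_1$ and $r\in\{1,2\}$. For $R=A_1$ or $A_2$ the group is contained in No.\ 39. Suppose that $R=A_1^2$. As $\det\Lambda_1=2$, the alternating form on the three-dimensional space $\Lambda_1/2\Lambda_1$ has a one-dimensional radical, whose generator is congruent to $v$ modulo $2\Lambda$. The isotropic plane $S/2S$ contains this radical. Hence $\Z v\oplus S$ is not primitive, against Lemma \ref{lem:weyl}.

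In types 6c and 6d we have $N=3$. No.\ 6 is $W(D_4)\rtimes\lat{\tau}$, where $\tau$ is the diagram automorphism of order three. The centraliser of $\tau$ in $W(D_4)$ is $W(G_2)$, with the same sign character. So No.\ 6 contains $W(R')\times3$ for $R'=A_1,A_1^2,A_2$, and it also contains $W(A_1^3)\rtimes\lat{\tau}$. In type 6c, either $r\leq1$ and $G\cong W(A_1)\times3$, or $g$ exchanges the simple roots of $R=A_2$ and $G\cong W(A_2)\times3$. In type 6d, $g^3$ is trivial on $S$ and has determinant $-1$, so $G\cong W\rtimes\lat{g^2}$. There are one or two orbits on $\Delta$, of length $1$ or $3$. So either $g$ is trivial on $R=A_1,A_1^2,A_2$, or it acts with order three on $R=A_1^3,D_4$. In all cases $G$ is contained in No.\ 6.

From now on $\chi=1$ or $m=2$.

\subsection{$r=4$}\label{ssec:four}
For a root lattice $R$ put
\[
\Lambda_R=\{(x,y)\in R^*\oplus R^*(-1):x-y\in R\}\cong U^{\oplus r}.
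\]
Let $r=4$. By Lemma \ref{lem:weyl}, $R$ is one of the five lattices above, and $T\cong R$ by Lemma \ref{lem:genus}. The isometry groups of their discriminant forms have orders $6,2,2,8,4$ and are induced by the diagram automorphisms. So we may identify $\Lambda=\Lambda_R$, with $T$ and $S$ the two summands. The elements of $SO(\Lambda)$ preserving $T$ are the pairs $(h,wh)$ with $h\in O(R)$ and $w\in W^+$. The injective homomorphism $x\mapsto\chi(x)x$ therefore identifies
\[
G\cong W^+\rtimes\lat{h},\qquad h=\chi(f)f|_T.
\]
Here $h$ has order $m$ and fixes the vector $v\in R$, which has divisibility one. If $\chi\neq1$, then $h$ is a reflection. Otherwise it is the identity or a rotation fixing a plane. It remains to prove the following lemma.

\begin{lem}\label{lem:four}
Let $h\in O(R)$ be the identity, a reflection or a rotation fixing a plane, and let it fix a vector of divisibility one and square $2N$. Then $h$ is conjugate to a power of an element listed in an entry of Table \ref{tab:four} whose condition $N$ satisfies. Conversely, if $N$ satisfies the condition of an entry, one of its elements fixes such a vector.
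\end{lem}
\begin{proof}
The groups $O(R)$ are $W(F_4)$, $\{\pm1\}\times\Sy_5$, $W(A_1)\times W(B_3)$, $W(G_2)\wr2$ and $W(B_2)\times W(G_2)$. Up to conjugacy, their mirrors are the hyperplanes in the table. Their rotation planes are the planes in the table together with
\[
(a,a,a,b)\in D_4,\quad (t;2a,0,0),\ (t;2a,2a,2a)\in A_1\oplus A_3,\quad (a\theta,b\theta)\in A_2^2,\quad (u,0)\in A_1^2\oplus A_2.
\]
These five planes contain no vector of divisibility one. For each of the other planes, a generator of the cyclic group of rotations fixing it is listed. The identity of $D_4$ and of $A_2^2$ is covered by Nos.\ 2 and 14. In No.\ 6 the vector is $(2,-1,-1,0)$, and $h$ is the rotation of No.\ 4 composed with the exchange of the second and third coordinates.

For a vector $(a,a,b,c,d)\in A_4$ we have $N\equiv x^2+xy+y^2\pmod5$, where $x=b-a$ and $y=c-a$. This form is anisotropic, so a primitive vector of this shape has divisibility one if and only if $5\nmid N$. With this remark, the conditions for all planes follow by substituting into the formulas for $N$. In No.\ 21, the plane $(a,c\theta)$ gives the values $a^2+3c^2$ with $c$ odd, and $(0,z)$ gives the odd values of the same form, because every element of $\mathcal E$ is a unit multiple of an element of $\Z[\theta]$.

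For the hyperplanes, recall that a positive integer is a sum of three coprime squares if and only if it is not $0,4,7$ modulo $8$. Applied to $N$ or $2N$, this settles Nos.\ 1 and 2 and the hyperplane $(u,c)$ in No.\ 19. In No.\ 12, the three hyperplanes give
\[
N\text{ odd},\qquad N=t^2+x^2+y^2\ \ (x+y\text{ odd}),\qquad N=t^2+a^2+2c^2\ \ (a\text{ odd}),
\]
so $8\nmid N$. The first represents all odd $N$, and the second all $N\equiv2\pmod4$. For $N\equiv4\pmod8$, write $N/2=x^2+y^2+c^2$ with coprime entries and $c$ odd, and put $t=x+y$, $a=x-y$.

In the remaining cases the conditions are visibly necessary; in No.\ 19, both $(a,z)$ and $(u,c\theta)$ require $3\nmid N$. For sufficiency we find a vector of divisibility one already in the fixed lattice $F$. This is
\begin{itemize}
\item $A_4$, $A_1\oplus A_3$ or $A_1^2\oplus A_2$, with $N$ arbitrary (Nos.\ 7, 11, 18);
\item the complement of a root in $A_4$, of determinant $10$, with $5\nmid N$ (No.\ 8);
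\item $A_1\oplus A_2$, with $3\nmid N$ (Nos.\ 14, 19);
\item $\lat4\oplus A_2$, with $N$ odd (No.\ 20).
\end{itemize}
Each $F$ contains $A_2$ and has a basis whose Gram--Schmidt squares sum to less than $8$. By Lemma \ref{lem:genus} the question is local. Over $\Z_2$ the summand $A_2$ splits off, and $|z|^2$ takes every odd value. Except in No.\ 20, its complement has a vector of square $2$ modulo $4$, which gives the even values. For odd $p$, the unimodular Jordan component has rank at least two, so it represents all units. It is isotropic, and so represents every $p$-adic integer primitively, except for $p=5$ in the second case and $p=3$ in the third.
\end{proof}

The structure of the groups is read off from the action of $h$ on $W^+$. In Nos.\ 9, 10, 12, 13, 16, 17, 19 and 21 it is conjugation by an element of $W^+$ of order dividing $m$, so the group is $W^+\times m$. In Nos.\ 14 and 22 the two listed elements act in the same way.

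\subsection{$r\leq3$ and $m\leq3$}\label{ssec:smallm}
If $r\leq1$, then $G$ is cyclic of order $m$. In general $G$ embeds in $O(R)\times m$ by restriction to $S$ and $\psi$. For $r=2,3$ we map $O(R)$ to $SO(3)$, by $x\mapsto(x,\det x)$ or $x\mapsto\det(x)x$ respectively. For $R=A_2$ or $A_1\oplus A_2$ the image is $\Sy_3\times2$, and $W^+$ embeds in the quotient $\Sy_3$. For $R=A_1^2,A_1^3,A_3$ the image lies in the rotation group $\Sy_4$ of the cube, and $W^+$ embeds in $\Al_4$. Hence, for any $m$,
\begin{equation}\label{eq:small}
G\subset\Sy_3\times m,\qquad\text{respectively}\qquad G\subset\Sy_4\times m\ \text{ with } G_s\subset\Al_4.
\end{equation}
In the second case the sign character of $\Sy_4$ factors through $G/G_s$. So for $m\leq3$ the group $G$ is contained in $\Sy_3\times m$, in $\Al_4\times m$, or in $\Sy_4$ with $m=2$. All of these are contained in Nos.\ 24--30.

\subsection{$r\leq3$ and $m\geq4$}
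Now $\chi=1$. Types 7 and 9 give Nos.\ 33 and 34, as $v\in\Lambda_1$.

\emph{Types 4a, 5, 6a, 12.} Here $S\subset\Lambda_1$, $r\leq2$ and $G=W^+\times m$. If $r\leq1$ or $m=6$, or if $m=4$ and $R=A_1^2$, this is contained in No.\ 26, 29, 31 or 32. Otherwise let $F\ni v$ be the complement of $S$ in $\Lambda_1$. It is positive definite and binary, and $A_F\cong A_S\oplus A_{\Lambda_1}$, because $\det S$ and $\det\Lambda_1$ are coprime. If $R=A_1^2$, then $F$ and $S$ have the same image in $\Lambda/2\Lambda$, against Lemma \ref{lem:weyl}. So $R=A_2$, and the $3$-part of $A_F$ is that of $A_2$. For $\Lambda_1=U\oplus U(2)$ we would get $F=A_2(2)$, whose $3$-part is of the other kind. For $\Lambda_1=U^{\oplus2}$ we get $F=A_2$. For $\Lambda_1=U\oplus H_5$ we get the lattice
\[
F_{15}=\begin{pmatrix}4&1\\1&4\end{pmatrix},
\]
since the only other even positive definite binary lattice of determinant $15$ has a $3$-part of the other kind. In both cases $\Z v\oplus S$ is primitive if and only if $v\notin3F^*$, that is, $3\nmid N$. So $G$ is contained in No.\ 35 or 36.

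\emph{Type 8.} There is exactly one orbit on $\Delta$, so $R=A_1$, or $g$ exchanges the simple roots of $R=A_1^2$. The invariant lattice $F\ni v$ of $f$ is positive definite and binary. Let $F'\subset K$ be its complement in $I$, and $e=[I:F\oplus F']$, so that $\det F\det F'=4e^2$. If $R=A_1$, then $f$ is an involution of $I$ and $F'=\lat{-4}\oplus\lat{-2}$. As $\det F\geq3$, we get $e=4$. So $F$ and $F'$ have the same image in $I/2I$, against \eqref{eq:two}. If $R=A_1^2$, then $f$ acts on $F'=S$ with order four, and $G=2\times8$. The glue group is fixed by $f$, so $e\leq2$. Thus $e=2$ and $F=A_1^2$, and $I$ is obtained by adjoining half the sum of the four basis vectors. Then $\Z v\oplus S$ is primitive if and only if $N$ is odd. This is No.\ 37.

\emph{Types 4b and 6b.} Write $\Lambda_2=\Z u$, with $u^2=-m$. We claim that $r\leq2$ if $g$ is trivial on $S$.

Suppose that $r=3$. Then $g$ acts on $K$ as the reflection in $u$, so $2K\subset S\oplus\Z u$. A vector of $K$ outside $S\oplus\Z u$ could be reduced to a vector $(x+u)/2$, $x\in S$, of square at least $-3$. This would be a root outside $S$. Hence $K=S\oplus\Z u$. Let $P=K^\perp$ and $F=P\cap\Lambda_1$, so that $F\oplus\Lambda_m$ has finite index in $P$. The $2$-torsion of $A_P\cong A_S\oplus\Z/m\Z$ has order at least four, and $g$ is trivial on it. Moreover $(1-g)P=\Lambda_m$. For $m=6$ this holds because $1-g$ is invertible on $\Lambda_6$. For $m=4$ we would otherwise have $P=F\oplus\Lambda_4$, but $g$ is non-trivial on $A_{\Lambda_4}$. It follows that every $2$-torsion class of $A_P$ has an invariant representative, which lies in $\frac12F$. As $F$ has rank two, $\frac12F\subset P^*$. So $v\equiv x\pmod{2\Lambda}$ for some $x\in K$, which we may choose with $|x^2|\leq6+m$. This contradicts \eqref{eq:two} and proves the claim.

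Let $m=6$. If $g$ is non-trivial on $S$, it exchanges two adjacent simple roots, so $R=A_2$ or $A_1\oplus A_2$. For these two lattices $G$ is contained in No.\ 29 by \eqref{eq:small}. By the claim, the only other possibilities are $r\leq1$ and $R=A_1^2$. They give the groups $6$ and $2\times6$, again contained in No.\ 29.

Let $m=4$. If $r\leq2$, then $G$ is $4$, $2\times4$ or $3\rtimes4$; in the last case $f$ acts on $R=A_2$ as a reflection. These are contained in No.\ 26. If $r=3$, then $g$ exchanges two orthogonal simple roots $\alpha,\alpha'$ of $R=A_1^3$ or $A_3$. Then $f=gs_\alpha$ acts on $R$ as a rotation of order four, which is odd in $\Sy_4$. By \eqref{eq:small}, $G$ is contained in No.\ 26.

This proves Proposition \ref{prop:nec}.\qed

\section{Examples}\label{sec:ex}

We now realise every entry under its condition. By Proposition \ref{prop:crit} it suffices to give a subgroup of $SO(\Lambda)$ and an admissible triple preserved by it. Recall that a triple is admissible if $M=\Z v\oplus K$.

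\begin{ex}[Nos.\ 1--30]
Write $\Lambda=\Lambda_R\oplus U^{\oplus(4-r)}$ and let $h\in O(R)$. Let $W^+$ act on the summand $S=R(-1)$, and put $f=\det(h)\cdot(h,h,\id)$. Then $\lat{W^+,f}\cong W^+\rtimes\lat{h}$.

For $r=4$, take $h$ from Table \ref{tab:four} and $v\in R$ from Lemma \ref{lem:four}. Then $f$ is a rotation of the complement of $v$ in $R\otimes\R$. Take $\kappa$ on its axis and $\omega$ isotropic in the complexified orthogonal plane. We get $M=\Z v\oplus S$.

For $r=3$, take $v=e_1+Ne_2\in U$. For $R=A_3$, let $h$ be a rotation of order $2$ outside $W^+$, a rotation of order $3$ or $4$, a reflection in $W$, or a reflection outside $W$. This gives Nos.\ 24--28. For $R=A_1\oplus A_2$, a rotation of order $6$ and a reflection give Nos.\ 29 and 30. Choose $\kappa$ and $\omega$ in the space spanned by $R$ and $e_1-Ne_2$, as follows. If $h$ is a rotation, $\omega$ comes from the rotated plane, and $\kappa$ is a very general positive vector of the fixed plane. If $h$ is a reflection, $\kappa$ spans the fixed line of $f$, and $\omega$ is a very general period orthogonal to it. Again $M=\Z v\oplus S$.
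\end{ex}

\begin{ex}[Nos.\ 31--36]\label{ex:cyc}
For $m=5,12,7,9$, the lattice $\Lambda_m$ of Table \ref{tab:g} has an isometry with characteristic polynomial $\Phi_m$ which is trivial on the discriminant group \cite{Kon92}. Extend it by the identity on $\Lambda_1=U\oplus H_5$, $U^{\oplus2}$, $K_7$, $A_2$ respectively, and let $\omega\in\Lambda_m\otimes\C$ be an eigenvector with $(\omega,\bar\omega)>0$. For any primitive positive $v\in\Lambda_1$ and very general $\kappa$ we have $K=0$. This gives Nos.\ 31--34.

Gluing $S=A_2(-1)$ at $3$ to $F=F_{15}$ or $A_2$ yields $U\oplus H_5$ or $U^{\oplus2}$. Take $v\in F$ primitive with $3\nmid N$, and $\kappa\in F$ orthogonal to it. Then $M=\Z v\oplus S$, and adjoining $W^+$ gives Nos.\ 35 and 36.
\end{ex}

\begin{ex}[No.\ 37]
Let $\Lambda_8=\Z[\zeta_8]$, with the $\zeta_8$-invariant form for which $(1,\zeta_8^j)=0,1,0,-1$ for $j=0,\dots,3$. Let $F=A_1^2$ and $S=A_1^2(-1)$ have orthogonal bases $\beta_1,\beta_2$ and $\alpha_1,\alpha_2$, and let $I$ be generated by $F\oplus S$ and $\frac12(\beta_1+\beta_2+\alpha_1+\alpha_2)$. Both $\Lambda_8$ and $I$ are $2$-elementary of signature $(2,2)$ and length two. Let $f$ act by $\zeta_8$ on $\Lambda_8$, trivially on $F$, and by $\alpha_1\mapsto\alpha_2\mapsto-\alpha_1$ on $S$. It is non-trivial on both discriminant groups; in $A_I$ it moves $\frac12(\beta_1+\alpha_1)$. So both forms are that of $U(2)$, which has only one non-trivial isometry, and $f$ extends to $\Lambda$. Take $v\in F$ primitive with $N$ odd, $\kappa\in F$ orthogonal to $v$, and $\omega$ as before. Then $M=\Z v\oplus S$ and $\lat{W^+,f}=2\times8$.
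\end{ex}

\begin{ex}[Nos.\ 38 and 39]
Glue two copies $\Lambda_{10}$ and $I$ of $U\oplus H_5$. Let $\gamma\in H_5\subset I$ be a root, and let $u$ generate its complement in $H_5$, so that $u^2=10$. Let $g$ act on $\Lambda_{10}$ as minus the isometry of order five of Example \ref{ex:cyc}, and on $H_5\subset I$ as $-s_\gamma$. Both actions are $-1$ on the discriminant groups, so $g$ extends to $\Lambda$ for any choice of its action on $U\subset I$. Take $\omega$ as before.

For $N=4$, let $g$ exchange $e_1$ and $e_2$. Then $\det g=1$. Put $v=u+e_1-e_2$, and let $\kappa$ be a very general positive invariant class. Then $M=\Z u\oplus\Z(e_1-e_2)$. In a decomposition \eqref{eq:dec}, both summands would have positive coefficient at $u$. So $v$ is indecomposable, and we get No.\ 38.

For $N=5$, let $g$ be trivial on $U$. Put $v=u$, $\kappa=2e_1+2e_2+\gamma$ and $S=\lat{e_1-e_2,\,e_2+\gamma}\cong A_2(-1)$. As $\kappa$ has square $6$ and divisibility one in $I$, we have $\det M=30$, so $M=\Z v\oplus S$. The group generated by $W^+$ and $gs_{e_1-e_2}$ is No.\ 39.
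\end{ex}

Theorem \ref{thm:main} follows from Propositions \ref{prop:crit} and \ref{prop:nec} and these examples. Corollary \ref{cor:index} is read off from the tables.

\section{Groups of maximal order}

\begin{proof}[Proof of Corollary \ref{cor:max}]
The kernel of $\nu$ has order $2N^4$, so we must maximise the order over the entries allowed by $N$. No.\ 7 has order $60$ and is always allowed. The larger entries are No.\ 6 (order $576$), No.\ 5 ($384$), No.\ 4 ($288$), Nos.\ 1--3 ($192$), No.\ 10 ($180$), Nos.\ 8 and 9 ($120$) and No.\ 17 ($108$). The last one requires $N$ to be odd, and then No.\ 2 is allowed. This gives $c(N)$.

Now let a group of order $2\cdot3^4\cdot576=93312$ act on a fourfold $X$, and let $\kappa$ be an invariant K\"ahler class, scaled to have square $2$. Then $G(v,\kappa,\omega)$ is No.\ 6, so $R=D_4$. As in Subsection \ref{ssec:four}, $\Lambda=\Lambda_{D_4}$, and the group is given by an element $h\in W(F_4)$ of order six fixing $v$. The group $W(F_4)$ is transitive on the $96$ vectors of square $6$. The stabiliser of $v$ is $2\times\Sy_3$, acting as a reflection group on $v^\perp=A_1\oplus A_2(2)\subset D_4$, and it has a unique cyclic subgroup of order six. Hence $\kappa$ is one of the two roots of $A_1$, and $\C\omega$ is one of the two isotropic lines of $A_2(2)\otimes\C$. The stabiliser permutes these four choices transitively.

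Given a second such fourfold $X'$, marked in the same component, we thus find an isometry of $\Lambda$ fixing $v$ and sending $(\kappa,\C\omega)$ to $(\kappa',\C\omega')$. After composing with a reflection in $W$ we may assume that it has determinant one. It preserves the orientation, because both $\kappa$ and $\kappa'$ are K\"ahler. By Theorem \ref{thm:known}(1) and (4), $X\cong X'$.
\end{proof}

The proof shows that the extremal fourfold has transcendental lattice $A_2(2)$ and an invariant polarisation of square $2$.

\end{document}
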